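# Endpoint Fourier extension estimates on sets of sharp Hausdorff size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobronravov constructed, for $2<p<\infty$, a probability measure $\mu$ on $\mathbb R^d$ with $\hat\mu\in L^p$ whose support has zero $2d/p$-dimensional Hausdorff measure. We determine exactly which Hausdorff gauges can replace $t^{2d/p}$. For all of them we obtain the stronger conclusion that $\widehat{g\mu}\in L^p$ for every $g\in L^p(\mu)$. For every $0<\alpha<d$ we also construct a set of positive finite $\mathcal H^\alpha$ measure on which the endpoint extension estimate $L^2\to L^{2d/\alpha}$ holds. Finally, we find the sharp condition for pointwise Fourier decay on sets of zero Hausdorff measure.

## 1. Introduction

Write $\hat\mu(\xi)=\int e^{-2\pi i x\cdot\xi}\,d\mu(x)$. Throughout,
$$2<p<\infty,\qquad \alpha=2d/p\in(0,d).$$
A *gauge* is a nondecreasing function $h:(0,\infty)\to(0,\infty)$ with $h(0+)=0$. We write $\mathcal H^h$ for its Hausdorff measure and put $h_k=h(2^{-k})$. The Lorentz space $L^{p,q}(\mathbb R^d)$ has quasinorm
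$$\|F\|_{p,q}\asymp\big\|\big(2^{sd/p}F^*(2^{sd})\big)_{s\in\mathbb Z}\big\|_{\ell^q},\tag{1}$$
where $F^*$ is the decreasing rearrangement. In particular $L^{p,p}=L^p$.

### Previous results

**Integrability.** Dobronravov [D1] constructed a compactly supported probability measure with $\hat\mu\in L^p$ and $\mathcal H^\alpha(\operatorname{supp}\mu)=0$. The exponent $\alpha$ cannot be lowered, by results of Salem, Beurling and Kahane (see [D1]).

In [D2] he proved, for $1<q<\infty$, that a compact set of zero Netrusov–Hausdorff capacity $\mathcal H_{\alpha,\beta}$ can carry a probability measure with $\hat\mu\in L^{p,q}$ exactly when $\beta>q'/2$. Vanishing of this capacity does not control $\mathcal H^h$ for a prescribed gauge with $h(t)/t^\alpha\to\infty$.

**Extension estimates.** For every $\alpha$, Łaba and Wang [LW] constructed a measure on a set of dimension $\alpha$ with $\|\widehat{g\mu}\|_{\tilde p}\lesssim\|g\|_{L^2(\mu)}$ for all $\tilde p>2d/\alpha$. They left the endpoint open. Chen and Seeger [CS] reached the endpoint, on sets of dimension $\alpha$, when $d/\alpha$ is an integer.

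**Pointwise decay.** For $d=1$, suitably regular $h$, and any $\omega\uparrow\infty$, Fraser and Nguyen [FN] obtained $|\hat\mu(\xi)|\lesssim h(1/|\xi|)^{1/2}\omega(|\xi|)$ on an $\mathcal H^h$-null set. They asked for which $\alpha$ a set of positive finite $\mathcal H^\alpha$ measure can carry a measure with decay $|\xi|^{-\alpha/2}$. They conjectured that only integer dimensions occur [FN, Problems 1.2 and 1.3].

### Results

**Theorem A.** *Let $2<q<\infty$ and let $h$ be any gauge. The following are equivalent.*

**(a)** $\displaystyle\sum_{k\ge0}\big(2^{-k\alpha}/h_k\big)^{q/(q-2)}=\infty$.

**(b)** *There is a nonzero compactly supported distribution $\zeta$ with $\hat\zeta\in L^{p,q}$ and $\mathcal H^h(\operatorname{supp}\zeta)<\infty$.*

**(c)** *There is a compactly supported probability measure $\mu$ with $\mathcal H^h(\operatorname{supp}\mu)=0$ and*
$$\|\widehat{g\mu}\|_{p,q}\le C\|g\|_{L^q(\mu)}\qquad\text{for all }g\in L^q(\mu).$$

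The theorem of [D1] is the case $q=p$, $h(t)=t^\alpha$, $g=1$. For $h(t)=t^{2d/p}\log^\beta(1/t)$, Theorem A shows that a compact $\mathcal H^h$-null set can carry a probability measure with $\hat\mu\in L^p$ **if and only if $\beta\le1-2/p$**.

The new implication is (a)⇒(c). For continuous doubling gauges, (b)⇒(a) already follows from [D2], which builds on work of Netrusov.

**Theorem B.** *For every $0<\alpha<d$ there are a compact set $E\subset\mathbb R^d$ with $0<\mathcal H^\alpha(E)<\infty$ and a probability measure $\mu$ with $C^{-1}\mathcal H^\alpha|_E\le\mu\le C\mathcal H^\alpha|_E$ such that*
$$\|\widehat{g\mu}\|_{L^{2d/\alpha}(\mathbb R^d)}\le C\|g\|_{L^2(\mu)}.$$
*More precisely, $\|\widehat{g\mu}\|_{2d/\alpha,q}\le C_q\|g\|_{L^2(\mu)}$ for every $q>2$. In addition,*
$$\mu(B(x,t))\le Ct^\alpha\quad\text{for all }x,t,\qquad\qquad\hat\mu(\xi)=o(|\xi|^{-\alpha/2}).$$

This attains the endpoint left open in [LW], and does so on a set of finite measure. The range $q>2$ is optimal (Section 6). The last assertion answers the question of Fraser and Nguyen and disproves their conjecture. We do not solve Mitsis's related problem, which requires Ahlfors regularity.

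**Theorem C.** *Let $h$ be a gauge such that, near $0$, $h(t)/t^d$ is nonincreasing and $h(t)/t^\kappa$ is nondecreasing for some $\kappa>0$. Let $w:[0,\infty)\to(0,\infty)$ be nonincreasing, with $w(2t)\ge2^{-B}w(t)$ for some $B$. If*
$$\sum_{k\ge0}w(2^k)^2/h_k=\infty,$$
*then there is a compactly supported probability measure with $\mathcal H^h(\operatorname{supp}\mu)=0$ and $\hat\mu(\xi)=o(w(|\xi|))$. If the series converges, then no nonzero distribution $\zeta$ with compact $\mathcal H^h$-null support satisfies $\hat\zeta(\xi)=O(w(|\xi|))$.*

For example, the decay $|\xi|^{-\alpha/2}(\log|\xi|)^{-\beta}$ is possible on an $\mathcal H^\alpha$-null set exactly when $\beta\le1/2$. The case $d=1$, $h(t)=t$ is a form of the classical Ivashev-Musatov theorem. Körner [Ko] has related extremal constructions on the circle. I have not compared these with Theorem C in detail, and they may cover further one-dimensional cases.

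**Method.** The idea of placing different portions of the mass at different scales comes from [D1]; sums over many scales also appear in [FN]. The construction in [D1] uses very widely separated scales. To reach the sharp conditions we need estimates that can be summed over consecutive scales.

**Notation.** Fix a real $\chi\in C_c^\infty(B(0,1/4))$ with $\int\chi^2=1$. Put $\psi=\chi^2$ and $\psi_k(x)=2^{kd}\psi(2^kx)$. A *smooth density* is a nonnegative function in $C_c^\infty(\mathbb R^d)$ with integral $1$. We identify it with the corresponding measure.

## 2. A sampling inequality

The following lemma is a variant of the estimates behind Bourgain's $\Lambda(p)$ theorem [B], in the form developed by Talagrand [T]. We give a direct proof. Its use of norm minimizers is related to van Handel's approach to chaining [vH].

**Lemma 1.** *Let $2\le v<\infty$, $u=v'$, $\varepsilon>0$ and $M\ge\max(5,e^{1/\varepsilon})$. Let $\nu$ be a probability measure on a set $\Omega$ with at most $M$ elements. For $x\in\Omega$ let $\|\varphi_x\|_{L^v(\mathbb R^d)}\le1$, and put $Tg(x)=\int g\varphi_x$. Let $x_1,\dots,x_N$ be independent with law $\nu$. With probability at least $3/4$, every $g\in L^u$ satisfies*
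$$\sum_{i=1}^N|Tg(x_i)|^2\le C_{v,\varepsilon}\Big(\|g\|_u^2+M^\varepsilon N\int|Tg|^2\,d\nu\Big).$$

*Proof.* We use the uniform convexity inequality [BCL], valid for $1<u\le2$:
$$\Big\|\frac{a+b}2\Big\|_u^2+(u-1)\Big\|\frac{a-b}2\Big\|_u^2\le\frac{\|a\|_u^2+\|b\|_u^2}2.$$
Let $g_K$ denote the unique element of least norm in a nonempty closed convex set $K\subset L^u$. The inequality implies
$$\|b\|_u^2\ge\|g_K\|_u^2+\tfrac{u-1}2\|b-g_K\|_u^2\qquad(b\in K).\tag{2}$$

*Encoding.* Given $g$ with $\|g\|_u\le1$, start with $K=L^u$ and $j=0$, and repeat the following step.

- If some $(x,z)\in\Omega\times\{\pm1,\pm i\}$ satisfies $\operatorname{Re}\,zT(g-g_K)(x)\ge2^{-j}$, record one such pair. Replace $K$ by
$$\{b\in K:\operatorname{Re}\,zT(b-g_K)(x)\ge2^{-j}\}.$$
Call this a cut at level $j$.
- Otherwise record the symbol $*$, set $g_j=g_K$, and increase $j$ by one.

We always have $g\in K$, so $\|g_K\|_u\le1$. A cut at level $j$ moves $g_K$ by at least $2^{-j}$ in norm. By (2), the number $t_j$ of cuts at level $j$ therefore satisfies $\sum_j4^{-j}t_j\le2/(u-1)$. In particular every $g_j$ is defined, and $|Tg-Tg_j|\le2\cdot2^{-j}$ on $\Omega$.

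The word recorded up to the definition of $g_j$ has length $\ell_j=j+1+t_0+\dots+t_j$. Hence
$$\sum_j4^{-j}\ell_j\le C_v.\tag{3}$$
This word determines $j$ and $g_j$ without further reference to $g$. It thus determines the set $A_j=\{|Tg_j|>3\cdot2^{-j}\}\subset\Omega$, which satisfies
$$\{|Tg|>5\cdot2^{-j}\}\subset A_j\subset\{|Tg|>2^{-j}\}.\tag{4}$$
As $g$ varies, the family $\mathcal A_\ell$ of sets arising from words of length $\ell$ has at most $(4M+1)^\ell\le M^{2\ell}$ members. It does not depend on the sample.

*Union bound.* Put $Z(A)=\#\{i:x_i\in A\}$. Then $\mathbb E\,M^{\varepsilon Z(A)}\le\exp(M^\varepsilon N\nu(A))$. Since $M^\varepsilon\ge e$, Markov's inequality shows that
$$Z(A)\le3\ell/\varepsilon+M^\varepsilon N\nu(A)\tag{5}$$
fails with probability at most $M^{-3\ell}$. So (5) holds for all $\ell\ge1$ and all $A\in\mathcal A_\ell$ with probability at least $1-\sum_{\ell\ge1}M^{-\ell}\ge3/4$.

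Since $|Tg|\le1$, the inclusions (4) give
$$\sum_i|Tg(x_i)|^2\le100\sum_j4^{-j}Z(A_j),\qquad\sum_j4^{-j}\nu(A_j)\le\frac43\int|Tg|^2\,d\nu.$$
Now apply (5), (3) and homogeneity. ∎

## 3. One scale

For $s\in\mathbb Z$, an *$s$-atom* is a measurable function $b$ with $|b|\le2^{-sd/p'}$ that vanishes outside a set of measure at most $2^{sd}$. From now on put
$$v=2p,\qquad u=v',\qquad\gamma=\tfrac14\min(\alpha,d-\alpha).$$
Every $s$-atom satisfies
$$\|b\|_1^2\le2^{s\alpha},\qquad\|b\|_u^2\le2^{s\alpha/2},\qquad\|b\|_2^2\le2^{-s(d-\alpha)}.\tag{6}$$

**Lemma 2.** *Let $f$ be a smooth density, let $k$ be sufficiently large depending on $f$, and let $N$ be an integer with $2^{k\alpha/2}\le N\le2^{k\alpha}$. There are points $x_1,\dots,x_N$ within distance $2^{-k}$ of $\operatorname{supp}f$ such that $G=N^{-1}\sum_i\psi_k(\cdot-x_i)$ satisfies*
$$|\hat G(\xi)-\hat f(\xi)|\le C\sqrt{k/N}\,(1+2^{-k}|\xi|)^{-d}+C_f2^{-k}(1+|\xi|)^{-d}\tag{7}$$
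*and, for every $s\ge0$ and every $s$-atom $b$,*
$$\|\hat b\|_{L^2(G)}\le C\,(2^{k\alpha}/N)^{1/2}\,2^{-\gamma|k-s|}+C_f2^{-\gamma s}.\tag{8}$$
*Here $C$ depends only on $d$, $p$ and $\chi$, while $C_f$ may also depend on $f$.*

*Proof.* Put $\beta=\min(1,\alpha/5)$, $\theta=\beta/(2\alpha)$ and $\varepsilon=\theta(d-\alpha)/(6d^2)$.

Take a random point with density $f$ and round it to the grid $2^{-2dk}\mathbb Z^d$. Let $\nu$ be the resulting law. For large $k$, its support $\Omega$ has at most $M=2^{3d^2k}$ points and lies within $2^{-k}$ of $\operatorname{supp}f$. Every cube of side $2^{-k}$ has $\nu$-measure at most $C_f2^{-kd}$, so $\psi_k*\nu\le C_f$.

Choose the $x_i$ independently with law $\nu$. We impose three events. The first two have probability $1-o(1)$ as $k\to\infty$, uniformly in $N$, and the third has probability at least $3/4$.

*First event: Fourier approximation.* Let $S(\xi)=N^{-1}\sum_ie^{-2\pi ix_i\cdot\xi}$. The function $S-\hat\nu$ is $C_f$-Lipschitz and $2^{2dk}\mathbb Z^d$-periodic. A period cube has a $2^{-dk}$-net with $2^{O_d(k)}$ points. Hoeffding's inequality on this net gives $\|S-\hat\nu\|_\infty\le C\sqrt{k/N}$ with probability $1-o(1)$.

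Also $|\hat\nu(\xi)-\hat f(\xi)|\le C2^{-2dk}|\xi|$. Since $\hat\psi$ and $\hat f$ are Schwartz functions, (7) follows from
$$\hat G-\hat f=\hat\psi(2^{-k}\cdot)\,(S-\hat f)+\big(\hat\psi(2^{-k}\cdot)-1\big)\hat f.$$
In particular $\|\hat G-\hat f\|_\infty\le C_f2^{-\beta k}$. For $0\le s\le\theta k$, (6) now gives
$$\int|\hat b|^2G\le\|f\|_\infty\|b\|_2^2+\|b\|_1^2\,\|\hat G-\hat f\|_\infty\le C_f\big(2^{-s(d-\alpha)}+2^{-s\alpha}\big).$$
This proves (8) for $s\le\theta k$.

*Second event: bounded overlap.* Fix an integer $L>d/(d-\alpha)$. The probability that some dyadic cube of side $2^{-k}$ contains at least $L$ of the points is at most
$$C_f2^{kd}\,(C_fN2^{-kd})^L=o(1).$$
When this does not happen, $G\le C2^{kd}/N$. Plancherel's theorem and (6) give
$$\int|\hat b|^2G\le C\,(2^{k\alpha}/N)\,2^{-(s-k)(d-\alpha)}.$$
This proves (8) for $s\ge k$.

*Third event: sampling.* Put $\rho=2^{-k}$ and $W(\xi)=(1+|\xi|)^{-d}$. Apply Lemma 1 to
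$$\varphi_x(\xi)=\|W\|_v^{-1}\rho^{d/v}\,W(\rho\xi)\,e^{-2\pi ix\cdot\xi}.$$
Translating $g$ does not change $|\hat g|$, and $2d/v=\alpha/2$. So on the event of that lemma we have, for all $\eta\in\mathbb R^d$ and all $g$ for which the norm on the right is finite,
$$\frac1N\sum_i|\hat g(x_i)|^2\le\frac{C2^{k\alpha/2}}N\Big\|\frac g{W(\rho(\cdot-\eta))}\Big\|_u^2+CM^\varepsilon\int|\hat g|^2\,d\nu.\tag{9}$$

Take $g=g_\eta=b\cdot\hat\chi(\rho(\cdot-\eta))$. Then
$$\hat g_\eta(x)=\int\hat b(x+\rho y)\,\chi(y)\,e^{2\pi i\rho y\cdot\eta}\,dy,$$
so by Plancherel's theorem
$$\int|\hat g_\eta(x)|^2\,\rho^d\,d\eta=\int|\hat b(z)|^2\,\psi_k(z-x)\,dz.$$
Since $u\le2$, Minkowski's integral inequality gives
$$\int\Big\|\frac{g_\eta}{W(\rho(\cdot-\eta))}\Big\|_u^2\,\rho^d\,d\eta\le\|\hat\chi/W\|_2^2\,\|b\|_u^2.$$
Integrating (9) against $\rho^d\,d\eta$, and using (6) and $\psi_k*\nu\le C_f$, we obtain
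$$\int|\hat b|^2G\le C\,(2^{k\alpha}/N)\,2^{-(k-s)\alpha/2}+C_fM^\varepsilon2^{-s(d-\alpha)}.$$
If $s>\theta k$, then $M^\varepsilon\le2^{s(d-\alpha)/2}$. This proves (8) in the remaining range $\theta k<s<k$. ∎

## 4. The extension estimates

### 4.1. Two reductions

**Duality.** Let $\mu$ be a probability measure, $1<r\le2$ and $2<q<\infty$. The estimate $\|\widehat{g\mu}\|_{p,q}\lesssim\|g\|_{L^{r'}(\mu)}$ follows if
$$\Big\|\sum_sc_s\hat b_s\Big\|_{L^r(\mu)}\lesssim1\tag{10}$$
for all choices of $s$-atoms $b_s$ and all finitely supported sequences $c_s\ge0$ with $\|c\|_{\ell^{q'}}\le1$.

Indeed, let $F=\widehat{g\mu}$. For each $s$ there is a set of measure $2^{sd}$ on which $|F|\ge\frac12F^*(2^{sd})$. Hence some $s$-atom satisfies
$$\tfrac12\,2^{sd/p}F^*(2^{sd})\le\int Fb_s=\int g\,\hat b_s\,d\mu.$$
Multiply by $c_s$, sum, and use Hölder's inequality and (1).

**Stability.** Given $R,\delta>0$ and $r\ge1$, there is $\epsilon>0$ such that for all probability measures $\mu_1,\mu_2$,
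$$\|\hat\mu_1-\hat\mu_2\|_\infty\le\epsilon,\quad\|g\|_1\le R\quad\Longrightarrow\quad\|\hat g\|_{L^r(\mu_1)}\le\|\hat g\|_{L^r(\mu_2)}+\delta.\tag{11}$$

To see this, approximate $|z|^r$ on $\{|z|\le R\}$ within $\delta^r/3$ by a polynomial $P(z,\bar z)$. The function $P(\hat g,\overline{\hat g})$ is the Fourier transform of a measure of total variation at most $C(P,R)$. Its integrals against $\mu_1$ and $\mu_2$ therefore differ by at most $C(P,R)\epsilon$, which we make smaller than $\delta^r/3$.

### 4.2. The construction

A *plan* consists of a finite set $I\subset\mathbb N$, weights $m_k>0$ with $\sum_{k\in I}m_k=1$, and integers $N_k\in[2^{k\alpha/2},2^{k\alpha}]$ for $k\in I$. We write $a_k=N_k2^{-k\alpha}$. In Sections 4.3 and 4.4 we specify, for each $n$, plans with $\min I$ arbitrarily large. The exponent $r$ is $q'$ for Theorem A, and takes the two values $1$ and $2$ for Theorem B.

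Start with a smooth density $f_0$, a bounded open set $U_0\supset\operatorname{supp}f_0$, and $s_0=0$, $\epsilon_0=1$. Once $s_n$ is defined, put
$$R_n=\sum_{s\le s_n}2^{s\alpha/2}\ge1.$$
At stage $n\ge1$, make the following choices in order.

1. Put $\delta_n=2^{-n}/R_{n-1}$. Choose an integer $s_n>s_{n-1}$ with $C_{f_{n-1}}\sum_{s>s_n}2^{-\gamma s}\le\delta_n$, where $C_{f_{n-1}}$ is the constant of Lemma 2.

2. Choose $0<\epsilon_n\le\epsilon_{n-1}/2$ so that (11) holds with $(R,\delta,\epsilon)=(R_n,\delta_n,2\epsilon_n)$.

3. Choose a plan on a set $I_n$ lying beyond all earlier ones. For $k\in I_n$, let $G_k$ be given by Lemma 2 for $(f_{n-1},k,N_k)$. Put
$$f_n=\sum_{k\in I_n}m_kG_k.$$
The *balls of stage $n$* are the open balls of diameter $2^{-k}$ centred at the $N_k$ points defining $G_k$, for $k\in I_n$. Their union $U_n$ contains $\operatorname{supp}f_n$. Take $\min I_n$ so large that Lemma 2 applies and
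$$\overline{U_n}\subset U_{n-1},\qquad\|\hat f_n-\hat f_{n-1}\|_\infty\le\epsilon_n,\qquad C_{f_{n-1}}2^{-\min I_n}\le2^{-n}.$$
The second requirement can be met by (7).

The $f_n$ converge weakly to a probability measure $\mu$, with $\|\hat\mu-\hat f_n\|_\infty\le2\epsilon_{n+1}$. Its support $E$ is compact and lies in every $U_n$.

Let $c_s,b_s$ be as in (10). Split the sum into
$$F_0=\sum_{s\le s_1}c_s\hat b_s,\qquad F_n=\sum_{s_n<s\le s_{n+1}}c_s\hat b_s\quad(n\ge1).$$
By (6), $F_n$ is the Fourier transform of a function of $L^1$ norm at most $R_{n+1}$, and
$$|F_0|+\dots+|F_n|\le R_{n+1}.\tag{12}$$

Put $\tilde c_k=\sum_s2^{-\gamma|k-s|}c_s$, so that $\|\tilde c\|_{\ell^{q'}}\le C$. By (8) and step 1,
$$\|F_n\|_{L^r(G_k)}\le\|F_n\|_{L^2(G_k)}\le Ca_k^{-1/2}\tilde c_k+\delta_n\qquad(k\in I_n).$$
Take the $\ell^r$ norm with weights $m_k$, and pass from $f_n$ to $\mu$ using step 2 of stage $n+1$. This gives
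$$\|F_n\|_{L^r(\mu)}\le C\Big(\sum_{k\in I_n}m_k\,a_k^{-r/2}\,\tilde c_k^{\,r}\Big)^{1/r}+2\delta_n\qquad(n\ge1),\tag{13}$$
with $C$ independent of $n$.

### 4.3. Proof of Theorem A, (a)⇒(c)

Put $\sigma=q/(q-2)$ and $\phi_k=\max(1,2^{k\alpha}h_k)$. By (a), $\sum\phi_k^{-\sigma}=\infty$. The sum over $J=\{k\ge1:\phi_k^{-\sigma}\ge k^{-2}\}$ still diverges, and its terms are at most $1$. So there are finite sets $I_n\subset J$, with arbitrarily large minimum, such that
$$Z=\sum_{k\in I_n}\phi_k^{-\sigma}\in[2^{3n\sigma},\,2^{3n\sigma}+1].$$
Set
$$m_k=\phi_k^{-\sigma}/Z,\qquad N_k=\big\lceil2^{-n}m_k\phi_k^{-1}2^{k\alpha}\big\rceil.$$
The factor $2^{-n}m_k\phi_k^{-1}$ lies between $2^{-n}k^{-4}/(2^{3n\sigma}+1)$ and $1/2$. Thus this is a plan when $\min I_n$ is large.

The balls of stage $n$ cover $E$, and
$$\sum_{k\in I_n}N_kh_k\le2^{1-n}\sum_{k\in I_n}m_k=2^{1-n}.$$
Hence $\mathcal H^h(E)=0$.

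For $r=q'$ we have $1/r-1/2=1/(2\sigma)$. Therefore
$$m_k^{1/r}a_k^{-1/2}\le2^{n/2}m_k^{1/(2\sigma)}\phi_k^{1/2}=2^{n/2}Z^{-1/(2\sigma)}\le2^{-n}.$$
By (13), $\|F_n\|_{L^{q'}(\mu)}\lesssim2^{-n}$ for $n\ge1$. Also $|F_0|\le R_1$. Summing over $n$ proves (10), and hence (c). ∎

The implication (c)⇒(b) follows by taking $g=1$. We prove (b)⇒(a) in Section 6.

### 4.4. Proof of Theorem B

Choose $I_n$ with $Z=\sum_{k\in I_n}1/k\in[4^n,4^n+1]$, and set
$$m_k=\frac1{Zk},\qquad N_k=\lceil m_k2^{k\alpha}\rceil.$$
Take $\min I_n$ so large that this is a plan and
$$m_k\le a_k\le2m_k,\qquad m_k\le\delta_n^{\,n}\qquad(k\in I_n).$$
None of these choices depends on $q$.

*The extension estimate.* Fix $2<q<\infty$. In the square of $\sum|F_n|$, separate the pairs of indices that differ by at most one. For the other pairs use (12). This gives
$$\Big|\sum_nF_n\Big|^2\le3\sum_{n\ge0}|F_n|^2+2\sum_{n\ge2}R_{n-1}|F_n|.\tag{14}$$
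The sets $I_n$ are disjoint and $q'<2$. So (13) with $r=2$ gives
$$\sum_n\|F_n\|_{L^2(\mu)}^2\lesssim R_1^2+\sum_k\tilde c_k^{\,2}+\sum_n\delta_n^2\lesssim1.$$
By (13) with $r=1$ and Hölder's inequality,
$$\|F_n\|_{L^1(\mu)}\lesssim\Big(\sum_{k\in I_n}m_k^{q/2}\Big)^{1/q}+\delta_n\le\delta_n^{\,n(1/2-1/q)}+\delta_n.$$
The right side is at most $2\delta_n$ for all large $n$, and $R_{n-1}\delta_n=2^{-n}$. Thus the $\mu$-integral of (14) is bounded independently of $c_s$ and $b_s$. This is (10) with $r=2$.

*The ball condition.* Let $Q=B(x,t)$. Then $|\widehat{1_Q\mu}|\ge\mu(Q)/2$ on $\{|\xi|\le1/(6t)\}$. The extension estimate with $q=p$ gives $\mu(Q)\,t^{-d/p}\lesssim\mu(Q)^{1/2}$. Hence $\mu(Q)\lesssim t^\alpha$, and so $\mu\le C\mathcal H^\alpha|_E$.

*The reverse comparison.* Let $K\subset E$ be compact and let $K_\delta$ be its closed $\delta$-neighbourhood. For large $n$, the balls of stage $n$ that meet $K$ cover $K$ and lie in $K_\delta$. Each such ball, of diameter $2^{-k}$, carries its own summand of $f_n$, with mass $m_k/N_k\ge\frac122^{-k\alpha}$. Hence
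$$\mathcal H^\alpha(K)\le2\limsup_n\int_{K_\delta}f_n\le2\mu(K_\delta).$$
Letting $\delta\to0$ gives $\mathcal H^\alpha(K)\le2\mu(K)$. In particular $\mathcal H^\alpha(E)\le2$, and inner regularity gives $\mathcal H^\alpha|_E\le2\mu$.

*Decay.* For $k\in I_n$ we have $m_k\sqrt{k/N_k}\le2^{-n}2^{-k\alpha/2}$. By (7) and step 3,
$$|\hat f_n(\xi)-\hat f_{n-1}(\xi)|\lesssim2^{-n}\sum_{k\ge0}2^{-k\alpha/2}(1+2^{-k}|\xi|)^{-d}\lesssim2^{-n}(1+|\xi|)^{-\alpha/2}.$$
Each $\hat f_n$ decays rapidly, so $\limsup_{|\xi|\to\infty}|\xi|^{\alpha/2}|\hat\mu(\xi)|\lesssim2^{-n}$ for every $n$. ∎

## 5. Pointwise decay: existence in Theorem C

The factor $\sqrt k$ in (7) is too large for Theorem C. We remove it by using character sums, a device known from Turán's power sum problem [A].

We use Katz's theorem [Ka]: *if $N$ is prime, $\mathbb F_{N^n}=\mathbb F_N(\vartheta)$ with $n\ge2$, and $\Xi$ is a nontrivial character of $\mathbb F_{N^n}^\times$, then*
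$$\Big|\sum_{t\in\mathbb F_N}\Xi(t-\vartheta)\Big|\le(n-1)\sqrt N.$$

**Lemma 3.** *For every prime $N$ and integer $D\ge1$ there are $N$ points $y_t\in\mathbb R^d/\mathbb Z^d$ such that*
$$\Big|\frac1N\sum_te^{-2\pi i\,l\cdot y_t}\Big|\le\frac{dD}{\sqrt N}\qquad(l\in\mathbb Z^d,\ 0<|l|_\infty<N^D).$$

*Proof.* Put $n=dD+1$, $M=N^n-1$ and $L=N^D$. Fix $\vartheta$ as above and an isomorphism $\lambda:\mathbb F_{N^n}^\times\to\mathbb Z/M\mathbb Z$. Set
$$y_t=\frac{\lambda(t-\vartheta)}M\,(1,L,\dots,L^{d-1})\qquad(t\in\mathbb F_N).$$
If $0<|l|_\infty<L$, the integer $j=\sum_il_iL^{i-1}$ satisfies $0<|j|<M$. So $e^{-2\pi ij\lambda(\cdot)/M}$ is a nontrivial character, and Katz's theorem applies. ∎

After changing $h$ away from $0$, we may assume that its monotonicity hypotheses hold everywhere. Thus $2^{-kd}\lesssim h_k\lesssim2^{-k\kappa}$. Put $w_k=w(2^k)$ and suppose that $\sum w_k^2/h_k=\infty$. We may assume $w(t)\to0$, since otherwise we can replace $w$ by $(1+t)^{-\kappa/2}$.

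**Step 1: decomposing $w$.** Put $e_k=w_k-w_{k+1}$. Then
$$\frac{w_j}{\sqrt{h_j}}\le\sum_{k\ge j}2^{-\kappa(k-j)/2}\frac{e_k}{\sqrt{h_k}}.$$
By Young's inequality, $\sum e_k^2/h_k=\infty$. Put $\tau_k=\min(1,e_k^2/h_k)$ and $J=\{k\ge1:\tau_k\ge k^{-2}\}$. Then $\sum_{k\in J}\tau_k=\infty$.

We have $\sum_{k\ge j}e_k=w_j$, and $e_k\le2^{B(j-k)}w_j$ for $k<j$. Taking $2^j\asymp1+|\xi|$, we obtain
$$\sum_{k\ge0}e_k(1+2^{-k}|\xi|)^{-B-1}\lesssim w(|\xi|).\tag{15}$$

**Step 2: a periodic factor.** Given $0<\epsilon<1$, choose a finite set $I\subset J$ with
$$Z=\sum_{k\in I}\tau_k\in[\epsilon^{-3},\epsilon^{-3}+1],$$
and put $m_k=\tau_k/Z$. Take $\min I$ so large that $2^{-k}\le\epsilon$ and $\epsilon m_k/h_k\ge2^{\kappa k/2}$ for all $k\in I$. By Bertrand's postulate, choose primes $N_k\in[\epsilon m_k/h_k,\,2\epsilon m_k/h_k]$. Then
$$\sum_{k\in I}N_kh_k\le2\epsilon,\qquad m_kN_k^{-1/2}\le\epsilon e_k,\qquad2^{\kappa k/2}\le N_k\lesssim2^{kd}.\tag{16}$$

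Apply Lemma 3 with $N=N_k$ and $D=\lceil4/\kappa\rceil$, so that $N_k^D\ge4^k$. Let $G_k$ be the $\mathbb Z^d$-periodization of $N_k^{-1}\sum_t\psi_k(\cdot-y_t)$. Its Fourier coefficients satisfy
$$|\hat G_k(l)|\lesssim N_k^{-1/2}(1+2^{-k}|l|)^{-B-1}\qquad(l\ne0).$$
For $|l|_\infty<4^k$ this follows from Lemma 3. For larger $l$ it follows from the rapid decay of $\hat\psi$ and the bound $N_k\lesssim2^{kd}$.

The function $G=\sum_{k\in I}m_kG_k$ is smooth and nonnegative, with mean $1$. By (15) and (16),
$$|\hat G(l)|\le C\epsilon\,w(|l|)\qquad(l\ne0),$$
with $C$ independent of $\epsilon$. Moreover, $[0,1]^d\cap\operatorname{supp}G$ is covered by balls of diameter at most $\epsilon$ with $\sum h(\operatorname{diam})\le2^{d+1}\epsilon$.

**Step 3: iteration.** This is the usual product argument, as in Kaufman's construction (see [FN]). The hypotheses on $w$ give $w(|l|)\lesssim(1+|\xi-l|)^Bw(|\xi|)$. So for $f\in C_c^\infty$,
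$$|\widehat{fG}(\xi)-\hat f(\xi)|\le\sum_{l\ne0}|\hat G(l)|\,|\hat f(\xi-l)|\le C_f\,\epsilon\,w(|\xi|).$$
Start with a smooth density $f_0$ supported in $[0,1]^d$. Put $f_n=f_{n-1}G^{(n)}$, where $G^{(n)}$ comes from Step 2 with $\epsilon\le2^{-n}$ so small that
$$|\hat f_n(\xi)-\hat f_{n-1}(\xi)|\le2^{-n-1}w(|\xi|)/w(0).$$
The $f_n$ converge weakly to a positive measure $\mu$ with mass in $[1/2,3/2]$. Its support lies in $[0,1]^d\cap\operatorname{supp}G^{(n)}$ for every $n$, so it is $\mathcal H^h$-null. Each $\hat f_n$ is $o(w)$, because $w(t)\gtrsim(1+t)^{-B}$. Hence $\hat\mu=o(w)$. Normalizing $\mu$ completes the proof. ∎

## 6. Necessity

The next lemma is a uniqueness statement of the classical Beurling–Kahane type. We include a proof in the generality we need. Put $D_0=\{|\xi|\le1\}$ and $D_k=\{2^{k-1}<|\xi|\le2^k\}$ for $k\ge1$.

**Lemma 4.** *Let $h$ be a gauge, and let $0<V_k\le V_{k+1}\le2^dV_k$ and $2^{-kd}V_k\le h_k$ for all $k\ge0$. Let $\zeta$ be a distribution with compact support $E$ such that*
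$$\sum_kV_k^{-1}\int_{D_k}|\hat\zeta|^2<\infty.\tag{17}$$
*If $\mathcal H^h(E)=0$, or if $\mathcal H^h(E)<\infty$ and $V_k\to\infty$, then $\zeta=0$.*

*Proof.* Fix $A>\mathcal H^h(E)$ and $K\ge1$. A set with diameter in $[2^{-k},2^{1-k})$ lies in an open ball of radius $2^{1-k}$, and singletons can be covered at arbitrarily small total cost. By compactness, $E$ therefore has a finite cover consisting of $N_k$ open balls of radius $2^{1-k}$, for $k\ge K$, with $\sum N_kh_k<A$. Put $z_k=N_k2^{-kd}$, so that $\sum z_kV_k<A$.

By mollification, choose smooth functions $0\le\eta_k\le1$, equal to $1$ on the balls of radius $2^{1-k}$, with
$$|\operatorname{supp}\eta_k|\lesssim z_k,\qquad|\partial^\beta\eta_k|\lesssim_\beta2^{k|\beta|}.$$
Take $\eta_k=0$ when there are no such balls. Put
$$\Phi_j=1-\prod_{k\le j}(1-\eta_k),\qquad\Phi=1-\prod_k(1-\eta_k).$$
Then $\Phi=1$ near $E$, and $\|\Phi-\Phi_j\|_2^2\lesssim\sum_{k>j}z_k$. For $|\beta|=d$, Leibniz's rule gives
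$$|\partial^\beta\Phi_j|\lesssim\Big(\sum_{k\le j}2^k1_{\operatorname{supp}\eta_k}\Big)^d\lesssim\max_{k\le j}2^{kd}1_{\operatorname{supp}\eta_k}.$$
By Plancherel's theorem, and since $\Phi_0=0$, for all $j\ge0$ we get
$$T_j:=\sum_{i\ge j}\int_{D_i}|\hat\Phi|^2\lesssim\sum_{k>j}z_k+\sum_{k\le j}2^{-2d(j-k)}z_k.$$
With $V_{-1}=0$, it follows that
$$\sum_iV_i\int_{D_i}|\hat\Phi|^2=\sum_j(V_j-V_{j-1})T_j\lesssim\sum_kz_k\Big(V_k+\sum_{j\ge k}2^{-2d(j-k)}V_j\Big)\lesssim A.\tag{18}$$

Fix $\xi_0$. Since $\zeta=\Phi\zeta$,
$$\hat\zeta(\xi_0)=\int\hat\zeta(\xi_0-\xi)\,\hat\Phi(\xi)\,d\xi.$$
Consecutive $V_k$ are comparable, so (17) also holds for $\hat\zeta(\xi_0-\cdot)$.

If $\mathcal H^h(E)=0$, apply Cauchy–Schwarz and (18), and let $A\to0$. In the other case, the same bounds make the integral over $|\xi|>R$ small for large $R$, uniformly in $K$. The integral over $|\xi|\le R$ tends to $0$ as $K\to\infty$, because $\|\Phi\|_2^2\lesssim A/V_K$. In both cases $\hat\zeta(\xi_0)=0$. ∎

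**Necessity in Theorem C.** Take $V_k=2^{kd}h_k$. If $\hat\zeta=O(w)$, then the sum in (17) is $\lesssim\sum w_k^2/h_k<\infty$. Lemma 4 gives $\zeta=0$. ∎

**Theorem A, (b)⇒(a).** Let $\zeta$ be as in (b), and suppose (a) fails. Then the sequence $y_k=2^{-k\alpha}/h_k$ lies in $\ell^\sigma$, where $\sigma=q/(q-2)=(q/2)'$. Put
$$Y_k=\sum_{j\ge0}2^{-\gamma|j-k|}y_j,\qquad V_k=2^{k(d-\alpha)}/Y_k.$$
We have $Y\in\ell^\sigma$, $Y_k\ge y_k$ and $2^{-\gamma}\le Y_{k+1}/Y_k\le2^\gamma$. So $(V_k)$ satisfies the hypotheses of Lemma 4, and $V_k\to\infty$.

By (1), the sequence $\lambda_s=2^{sd/p}(\hat\zeta)^*(2^{sd})$ lies in $\ell^q$. Since $|D_k|\le2^{(k+1)d}$,
$$X_k:=2^{-k(d-\alpha)}\int_{D_k}|\hat\zeta|^2\lesssim\sum_{s\le k}2^{-(k-s)(d-\alpha)}\lambda_s^2.\tag{19}$$
Hence $X\in\ell^{q/2}$. The sum in (17) equals $\sum X_kY_k$, which is finite by Hölder's inequality. So $\zeta=0$, a contradiction. ∎

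**Optimality of $q>2$ in Theorem B.** If $\hat\mu\in L^{p,2}$, then (19) gives $X\in\ell^1$. Lemma 4 with $h(t)=t^\alpha$ and $V_k=2^{k(d-\alpha)}$ shows that a nonzero such $\mu$ cannot have compact support of finite $\mathcal H^\alpha$ measure. This also follows from [D2]. Thus the estimate with $q=2$ fails already for $g=1$.
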